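# Exceptional primes for quiver Hecke algebras of bounded multiplicity, and lifting at banal primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call a prime $\ell$ exceptional for a quiver Hecke algebra of type A if some simple module in characteristic zero becomes reducible modulo $\ell$. We prove that every prime $\ell$ is exceptional for a dimension vector with entries at most $6$ and height $O(\log\ell)$. For a fixed bound $d\ge6$ on the entries, we determine the number of exceptional primes in height at most $n$, up to a constant in the exponent. We deduce that irreducible $\ell$-modular representations of $\mathrm{GL}_m(D)$, and of split classical groups of rank $m$, need not lift to characteristic zero when $\ell$ is banal. Lifting fails at every banal prime below a bound exponential in $m$.

2010 Mathematics Subject Classification: 20C08, 22E50

Keywords and Phrases: Quiver Hecke algebras, Reduction modulo $\ell$, Demazure operators, Modular representations of $p$-adic groups, Banal primes

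## Introduction

Given a group or an algebra, one would like to know for which primes $\ell$ its representation theory in characteristic $\ell$ differs from that in characteristic zero. For a finite group the answer is simple. If $\ell$ does not divide the order, irreducible representations stay irreducible modulo $\ell$, and every irreducible modular representation lifts.

For a reductive group over a nonarchimedean local field $F$, the corresponding primes are the *banal* ones, which divide the pro-order of no compact open subgroup. At a banal prime, irreducible cuspidal representations lift [DHKM, Proposition 4.15]. The same has been stated for all irreducible representations by Mínguez and Sécherre [MS] for $\mathrm{GL}_m(D)$, where $D$ is a central division $F$-algebra. Droschl [Dr] states it for symplectic, split orthogonal and unramified unitary groups.

The Iwahori-spherical representations of $\mathrm{GL}_m(D)$, that is, those with nonzero Iwahori-fixed vectors, are governed by the quiver Hecke algebras $R(\nu)$ of type A. Here $\nu$ is a dimension vector. The sum of its entries is its *height*, and its largest entry is its *multiplicity*. We say that $\ell$ is *exceptional* for $\nu$ if some simple $R(\nu)$-module in characteristic zero has reducible reduction modulo $\ell$.

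Kleshchev and Ram [KR, Conjecture 7.3] conjectured that there are no exceptional primes. Williamson [W1] found a counterexample with $\ell=2$, of height $16$ and multiplicity $4$. Kleshchev and Steinberg [KS, Problem 4.7] then posed the problem of bounding the exceptional primes.

As far as we know, large exceptional primes have been found only through Schubert varieties. Torsion in the intersection cohomology of a Schubert variety of $\mathrm{GL}_h$ gives an exceptional prime for $\nu=(1,2,\dots,h,\dots,2,1)$, which has height $h^2$ and multiplicity $h$ [W1]. Williamson [W2] proved that these primes grow exponentially with $h$, and every prime occurs with $h=O(\log\ell)$ (see [BT]). The recent preprint [Hex] shows that almost all primes require $h$ to be at least of order $\sqrt{\log\ell}$. In all such examples the multiplicity tends to infinity with $\ell$. They do not decide whether infinitely many primes are exceptional in bounded multiplicity.

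Write $E_d(n)$ for the set of primes which are exceptional for some $\nu$ of height at most $n$ and multiplicity at most $d$. Our main result is the following.

**Theorem.**

(i) *The set $E_6(n)$ contains every prime $\ell$ such that $208\log_2(\ell+1)+232\le n$. There is an absolute constant $c_0$ such that $|E_d(n)|\le c_0(50d^2)^n$ for all $d,n\ge1$.*

(ii) *Let $G$ be $\mathrm{GL}_m(D)$ or one of the split groups $\mathrm{Sp}_{2m}(F)$, $\mathrm{SO}_{2m+1}(F)$, $\mathrm{SO}_{2m}(F)$, and let $\ell$ be banal for $G$. If $\ell\in E_d(m)$ for some $d$, then $G$ has an irreducible Iwahori-spherical $\overline{\mathbf F}_\ell$-representation which does not lift to $\overline{\mathbf Q}_\ell$.*

(iii) *Let $\ell$ be banal for $\mathrm{GL}_m(D)$. Consider the irreducible Iwahori-spherical $\overline{\mathbf F}_\ell$-representations in whose cuspidal support no character occurs more than $d$ times. They all lift if and only if $\ell\notin E_d(m)$.*

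Thus, for fixed $d\ge6$, the logarithm of $|E_d(n)|$ has exact order $n$. The bound $6$ can be lowered to $5$ if one gives up the explicit constants (Remark 4.6).

Parts (i) and (ii) contradict the lifting theorem of [MS], and that of [Dr] for symplectic groups. For instance, lifting fails for $\mathrm{GL}_{738}(F)$ and $\mathrm{Sp}_{1476}(F)$ at the banal prime $1597$ whenever the residue cardinality of $F$ is a primitive root modulo $1597$. We make no claim about the other results of these papers.

The mere existence of such a failure can also be obtained by combining [W1, W2] with our section 6. Likewise, Schubert torsion with $h$ of order $\sqrt{\log\ell}$, the range considered in [Hex], yields height $O(\log\ell)$, so we do not claim that height by itself as new. What is new in (i) is that a fixed multiplicity suffices for all primes, with a height of the least possible order for almost all of them.

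Some questions remain open. We count the exceptional primes but do not determine the largest one. With no bound on the multiplicity, our upper bound is only $\exp(O(n\log n))$. Part (iii) concerns Iwahori-spherical representations only.

The proof of the lower bound is elementary and uses no geometry. We show that, for every integer $N\ge1$, there are:

- a dimension vector $\nu$ of multiplicity at most $6$ and height $O(\log(N+1))$;
- a simple $R(\nu)$-module $L_k$, constructed uniformly over all fields $k$;
- a weight space of $L_k$ which is nonzero if and only if $N\ne0$ in $k$.

Section 2 computes a weight space of a simple module when only one shuffle contributes to it. In section 3 we apply this to a long quiver, and identify a weight space with a principal ideal in a tensor product of coinvariant algebras. In section 4 the generator of this ideal is evaluated one vertex at a time, as a composite of Demazure operators and multiplications by the first and last variables.

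The idea of producing large primes from these operators is due to Williamson [W2]. In his construction each multiplication enlarges the symmetric group. Here it uses one extra letter of a new kind, so the multiplicity stays bounded.

The upper bound is proved in section 5 by estimating a minor, a method used for flag varieties in [Hex]. Sections 6 and 7 contain the applications to $p$-adic groups.

## Notation

For $d\ge1$, let $C_d$ be the quotient of $\mathbf Z[x_1,\dots,x_d]$ by the ideal generated by the symmetric polynomials without constant term. It is free of rank $d!$. Its top degree is $d(d-1)/2$, and the part of that degree is generated by $\omega=x_2x_3^2\cdots x_d^{d-1}$. In $C_d[t]$ we have
$$\prod_{a=1}^d(t-x_a)=t^d,\qquad\text{hence}\qquad x_a^d=0.\tag{0.1}$$

For $1\le c<d$, let $s_c$ be the transposition $(c,c+1)$ and put $\partial_cf=(f-s_cf)/(x_c-x_{c+1})$. We set $\partial_0=\mathrm{id}$. Write $\delta=\prod_{a<b}(x_a-x_b)$, and let $\int f$ be the constant term of $\sum_{w\in\mathfrak S_d}w(f/\delta)$. This linear form on $C_d$ vanishes below the top degree, and $\int\omega=\pm1$. See [Mac] for these facts.

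## 1. Quiver Hecke algebras and exceptional primes

**1.1.** A *dimension vector* is a nonzero finite sum $\nu=\sum_{v\in\mathbf Z}d_v\alpha_v$ with integers $d_v\ge0$. Let $n$ be its height. A *word* of $\nu$ is a sequence $\mathbf i=(i_1,\dots,i_n)$ in which each letter $v$ occurs $d_v$ times. Two letters are *adjacent* if they differ by $1$.

The quiver Hecke algebra $R(\nu)$ of Khovanov–Lauda [KL] and Rouquier [Ro] is a $\mathbf Z$-algebra. It is generated by orthogonal idempotents $e(\mathbf i)$, commuting elements $x_1,\dots,x_n$, and elements $\psi_1,\dots,\psi_{n-1}$. It has an anti-automorphism $*$ fixing these generators.

Let $x_{v,a}$ be the element such that $x_{v,a}e(\mathbf i)=x_te(\mathbf i)$, where $t$ is the position of the $a$th letter $v$ in $\mathbf i$. We have $\psi_te(\mathbf i)=e(s_t\mathbf i)\psi_t$. If $i_t\ne i_{t+1}$, then $\psi_te(\mathbf i)$ commutes with all the $x_{v,a}$, and
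$$\psi_t^2e(\mathbf i)=\begin{cases}\pm(x_t-x_{t+1})e(\mathbf i)&\text{if }i_t,i_{t+1}\text{ are adjacent,}\\ e(\mathbf i)&\text{otherwise.}\end{cases}\tag{1.1}$$
For each $w\in\mathfrak S_n$ we fix a reduced expression, and write $\psi_w$ for the corresponding product.

For a field $k$, an $R_k(\nu)$-module means a finite-dimensional module over $R(\nu)\otimes k$ on which the $x_t$ are nilpotent. Its *character* is the formal sum $\sum_{\mathbf i}(\dim e(\mathbf i)M)\,\mathbf i$. We use the following facts from [KL, §§2–3]; for (R3) see also [KR, Theorem 7.2].

- **(R1)** The elements $\psi_wx^be(\mathbf i)$ form a basis of $R(\nu)$. Polynomials which are symmetric in each family $(x_{v,a})_a$ are central.
- **(R2)** The algebra $R(\nu)$ acts on $P=\bigoplus_{\mathbf i}\bigl(\bigotimes_vC_{d_v}\bigr)e(\mathbf i)$, the $x_{v,a}$ acting by multiplication. The element $\psi_te(\mathbf i)$ acts by a Demazure operator, up to sign, if $i_t=i_{t+1}$. Otherwise it acts by multiplication by $1$ or by a difference of two variables.
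- **(R3)** Simple modules are absolutely simple, and their characters are linearly independent.
- **(R4)** The only simple $R_k(d\alpha_v)$-module is $C_d\otimes k$. For $d=1$ we denote it by $k_v$.

By (R3), a simple module is isomorphic to its dual with respect to $*$.

Given $\nu=\nu_1+\dots+\nu_s$, there is a non-unital subalgebra $R'=R(\nu_1)\otimes\dots\otimes R(\nu_s)$ of $R(\nu)$, whose unit we denote by $e'$. A *shuffle* is a permutation which is increasing on each of the $s$ corresponding blocks. For an $R'$-module $V$, put $\operatorname{Ind}V=R(\nu)e'\otimes_{R'}V$. Then $R(\nu)e'$ is free over $R'$ on the $\psi_w$ with $w$ a shuffle, so that
$$e(\mathbf j)\operatorname{Ind}V=\bigoplus_{(w,\mathbf i)}\psi_w\otimes e(\mathbf i)V.\tag{1.2}$$
The sum is over the shuffles $w$ and the concatenations $\mathbf i$ of words of $\nu_1,\dots,\nu_s$ such that $w\mathbf i=\mathbf j$.

**1.2.** The central polynomials of (R1) without constant term act by zero on simple modules. The quotient of $R(\nu)$ by the ideal they generate is free of finite rank. Hence every simple $R_{\mathbf Q}(\nu)$-module contains a stable lattice, and has a reduction modulo $\ell$ with the same character. By the Brauer–Nesbitt theorem, every simple $R_{\mathbf F_\ell}(\nu)$-module is a composition factor of such a reduction.

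**Lemma 1.1.** *A prime $\ell$ is exceptional for $\nu$ if and only if some simple $R_{\mathbf F_\ell}(\nu)$-module has a character which is not that of any module in characteristic zero.*

*Proof.* If $\ell$ is not exceptional, every simple $R_{\mathbf F_\ell}(\nu)$-module is a reduction.

Conversely, suppose that each simple $R_{\mathbf F_\ell}(\nu)$-module has the character of a module in characteristic zero. By (R3), we may take the latter over $\mathbf Q$, and it is simple. The character of any simple $R_{\mathbf Q}(\nu)$-module is the sum of the characters of the composition factors of its reduction. It is therefore a sum of characters of simple $R_{\mathbf Q}(\nu)$-modules. By (R3), this sum has only one term. ∎

## 2. A lemma on shuffles

We keep the notation of (1.2). The first part of the lemma below is the usual argument behind the crystal operators of [KL, §3.2].

**Definition 2.1.** An $R'$-module $V$ is *separated* if $e'\operatorname{Ind}V=V$.

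**Lemma 2.2.** *Let $V$ be a separated $R'$-module.*

(i) *If $V$ has a unique maximal submodule, then so does $\operatorname{Ind}V$.*

(ii) *Suppose that $V$ is simple, and let $L$ be the simple quotient of $\operatorname{Ind}V$. Let $(w,\mathbf i)$ be an index in (1.2) such that all the other summands vanish and $w$ preserves the relative order of equal letters. Then*
$$e(\mathbf j)L\simeq\Theta\cdot e(\mathbf i)V$$
*as modules over the $x_{v,a}$. Here $\Theta$ is the product of the $x_{u,a}-x_{v,b}$ over those pairs of occurrences of adjacent letters which $w$ inverts.*

*Proof.* The module $\operatorname{Ind}V$ is generated by $V$. So if $M$ is a proper submodule, then $e'M$ lies in the maximal submodule of $V$. The same is then true of the sum of all proper submodules, which proves (i).

In (ii), the module $e'L$ is a nonzero quotient of $V$, so it equals $V$. By (1.2), the map $\psi_w:e(\mathbf i)L\to e(\mathbf j)L$ is surjective. The same holds for the dual of $L$, which is isomorphic to $L$. Transposing, we see that $\psi_w^*:e(\mathbf j)L\to e(\mathbf i)L$ is injective.

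Hence $e(\mathbf j)L$ is isomorphic to the image of $\psi_w^*\psi_w$ on $e(\mathbf i)V$. No factor of $\psi_w$ exchanges equal letters. Thus all these maps commute with the $x_{v,a}$, and (1.1) gives $\psi_w^*\psi_we(\mathbf i)=\pm\Theta e(\mathbf i)$. ∎

**Corollary 2.3.** *Suppose that the supports of $\nu_1,\dots,\nu_s$ are at mutual distance at least $2$. Then the simple $R_k(\nu)$-modules are the modules induced from outer tensor products of simple modules. In particular, a prime which is exceptional for $\nu$ is exceptional for one of the $\nu_t$.*

*Proof.* Such a tensor product $V$ is simple and separated. Each word comes from a single shuffle, for which $\Theta=1$. So $\operatorname{Ind}V$ has the same character as its simple quotient, and is simple.

Conversely, let $S$ be simple. Exchanging distinct non-adjacent letters gives isomorphisms between weight spaces, by (1.1), so $e'S\neq0$. A simple submodule $V$ of $e'S$ gives a nonzero map $\operatorname{Ind}V\to S$. The last assertion holds because induction commutes with reduction. ∎

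## 3. A family of simple modules

In this section we fix integers $d,r\ge2$ and a field $k$.

**3.1.** Put $\nu_0=d(\alpha_1+\dots+\alpha_r)$. Let $\mathcal C=C_d^{\otimes r}$, the variables of the $v$th factor being $x_{v,1},\dots,x_{v,d}$, and write $\mathcal C_k=\mathcal C\otimes k$.

Let $V_0$ be the outer tensor product of the simple $R_k(d\alpha_v)$-modules for $1\le v\le r$, ordered so that the odd $v$ come first. It is separated, since its factors have different letters. Let $L_0$ be the simple quotient of $\operatorname{Ind}V_0$. Every word $\mathbf j$ of $\nu_0$ comes from exactly one shuffle, so Lemma 2.2 gives
$$e(\mathbf j)L_0\simeq\Theta_0(\mathbf j)\,\mathcal C_k,\qquad\Theta_0(\mathbf j)=\prod(x_{u,a}-x_{v,b}).\tag{3.1}$$
The product is over $u$ odd, $v=u\pm1$, and the pairs $(a,b)$ such that the $b$th letter $v$ precedes the $a$th letter $u$ in $\mathbf j$.

**Lemma 3.1.** *Let $u,v\in\{1,\dots,r\}$ be adjacent, with $u$ odd. Suppose that in $\mathbf j$ the last $u$ follows all the letters $v$, or that the first $v$ precedes all the letters $u$. Then $e(\mathbf j)L_0=0$.*

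*Proof.* In the first case $\Theta_0(\mathbf j)$ is divisible by $\prod_b(x_{u,d}-x_{v,b})=x_{u,d}^d=0$, by (0.1). In the second case it is divisible by $\prod_a(x_{u,a}-x_{v,1})=\pm x_{v,1}^d=0$. ∎

In particular, every word occurring in $L_0$ begins with an odd letter and ends with an even one.

**3.2.** Fix a subset $A\subseteq\{2,\dots,r-1\}$. Put $\nu=\nu_0+\sum_{v\in A}\alpha_v$, which has multiplicity at most $d+1$, and
$$V=\Bigl(\bigotimes_{v\in A\text{ even}}k_v\Bigr)\otimes L_0\otimes\Bigl(\bigotimes_{v\in A\text{ odd}}k_v\Bigr).$$
In a word of $V$, we call the letters coming from $L_0$ *main* and the others *extra*.

The module $V$ is separated. Indeed, suppose that a shuffle carries a word of $V$ to a word occurring in $e'$. The initial positions, which are reserved for even letters, cannot receive the first main letter, since it is odd. So they receive no main letter, and no odd extra letter. Each even extra letter therefore stays in place. The same argument applies at the other end, so the shuffle is trivial.

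Let $L_k$ be the simple quotient of $\operatorname{Ind}V$.

**Lemma 3.2.** *The module $L_{\mathbf F_\ell}$ is a quotient of a reduction of $L_{\mathbf Q}$.*

*Proof.* The module $\operatorname{Ind}V_0$ is defined over $\mathbf Z$. Let $\Lambda_0$ be the image of this $\mathbf Z$-form in $L_{0,\mathbf Q}$. Then $\Lambda_0\otimes\mathbf F_\ell$ is a nonzero quotient of $\operatorname{Ind}V_{0,\mathbf F_\ell}$. So it has a unique maximal submodule, with quotient $L_{0,\mathbf F_\ell}$.

Define $V'$ as we defined $V$, with $\Lambda_0\otimes\mathbf F_\ell$ in place of $L_0$. Its words are those of $V_{\mathbf Q}$, so it is separated. By Lemma 2.2(i), $\operatorname{Ind}V'$ has a unique simple quotient, which must be $L_{\mathbf F_\ell}$. The reduction of the lattice generated by $\Lambda_0$ in $L_{\mathbf Q}$ is a nonzero quotient of $\operatorname{Ind}V'$, so it maps onto $L_{\mathbf F_\ell}$. ∎

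**3.3.** Fix integers $c_1,\dots,c_{r-1}\in\{0,\dots,d-1\}$. We define a word $\mathbf j$ of $\nu$ by prescribing its subword on each pair of letters $\{v,v+1\}$. Such prescriptions can always be met simultaneously, by inserting the letters $2,3,\dots,r$ in turn.

We first place the main letters. Write $\{v,v+1\}=\{u,u'\}$ with $u$ odd, and start from $uu'uu'\cdots uu'$. If $c_v\ne0$, exchange the $c_v$th letter $u'$ with the letter $u$ which follows it.

We then place the extra letter $v$, for each $v\in A$.

- If $v$ is odd, it goes at the very end of the subword on $\{v-1,v\}$. In the subword on $\{v,v+1\}$ it goes just before the last main letter $v+1$.
- If $v$ is even, it goes at the very beginning of the subword on $\{v-1,v\}$. In the subword on $\{v,v+1\}$ it goes just after the first main letter $v+1$.

In both subwords the extra letter is the last $v$ if $v$ is odd, and the first $v$ if $v$ is even. Let $\mathbf j_0$ be the word of main letters of $\mathbf j$. From now on, $x_{v,a}$ refers to the $a$th main letter $v$. For $v\in A$, put
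$$y_v=\begin{cases}x_{v+1,d}&\text{if $v$ is odd,}\\ x_{v+1,1}&\text{if $v$ is even.}\end{cases}$$

**Proposition 3.3.** *We have $e(\mathbf j)L_k\simeq\Theta\,\mathcal C_k$, where $\Theta=\Theta_0(\mathbf j_0)\prod_{v\in A}y_v$.*

*Proof.* To write $\mathbf j$ as a shuffle in (1.2) is to choose, for each $v\in A$, which letter $v$ comes from $k_v$.

Suppose that $v$ is odd and that we do not choose the last $v$. In the remaining word of $\nu_0$, the last $v$ follows all the letters $v-1$. So the summand vanishes by Lemma 3.1. If $v$ is even and we do not choose the first $v$, the summand vanishes by the other case of that lemma. Thus only the choice made above can contribute, and it preserves the order of equal letters.

For this shuffle, an odd extra letter $v$ is inverted with the main letters following it in $\mathbf j$. Exactly one of these is adjacent to $v$, namely the last main letter $v+1$. An even extra letter $v$ is inverted with exactly one adjacent main letter, the first main letter $v+1$. Two adjacent extra letters are never inverted, since the even one precedes the odd one in $\mathbf j$.

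The variables of the extra letters act by zero on $V$. Lemma 2.2 therefore gives $e(\mathbf j)L_k\simeq\bigl(\prod_{v\in A}y_v\bigr)e(\mathbf j_0)L_0$, and we conclude by (3.1). ∎

## 4. A computation in the coinvariant algebra

**4.1.** For $0\le c<d$, put
$$\Delta_c(x,y)=\prod_{\substack{1\le b<a\le d\\(a,b)\ne(c+1,c)}}(x_a-y_b)\in C_d\otimes C_d.$$
These are double Schubert polynomials, and the next lemma is a form of their reproducing property (see [Mac]). We write $\int_x$ and $\int_y$ for the form $\int$ applied to the first and second factors.

**Lemma 4.1.** *For $f\in C_d$ we have*
$$\int_x\Delta_c(x,y)f(x)=\pm(\partial_cf)(y),\qquad\int_y\Delta_c(x,y)f(y)=\pm(\partial_cf)(x),$$
*with signs independent of $f$.*

*Proof.* Lift $f$ to a polynomial, and let $g(x,y)$ be the sum of the conjugates of $\Delta_c(x,y)f(x)/\delta(x)$ under permutations of the $x_a$. This is a polynomial, symmetric in $x$. The first integral is $g(0,y)$, which equals $g(y,y)$ in $C_d$.

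Substituting $x_a=y_{w(a)}$ in $\Delta_c$ gives zero unless $w(a)\ge a$ for all $a\ne c+1$ and $w(c+1)\ge c$. So only $w=1$ contributes if $c=0$, and only $w=1,s_c$ contribute otherwise.

If $c=0$, then $\Delta_0(y,y)=\pm\delta(y)$, and we obtain $\pm f(y)$. If $c\ne0$, then $\Delta_c$ is invariant under $s_c$ in either set of variables, and $\Delta_c(y,y)=\pm\delta(y)/(y_c-y_{c+1})$. The two terms add up to $\pm\partial_cf$.

For the second integral, substitute $y_b=x_{w(b)}$. The conditions become $w(b)\le b$ for $b\ne c$ and $w(c)\le c+1$, and the rest is unchanged. ∎

We return to the data of section 3. Define operators on $C_d$ by $T_v=\mu_v\circ\partial_{c_v}$, where $\mu_v$ is the identity if $v\notin A$. For $v\in A$, it is multiplication by $x_d$ if $v$ is odd, and by $x_1$ if $v$ is even.

The polynomial $\Theta_0(\mathbf j_0)$ is the product over $v$ of the $\Delta_{c_v}$, in the variables of $v$ and $v+1$, those of the odd letter being put first. Integrating over the factors of $\mathcal C$ from left to right, Lemma 4.1 gives
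$$\int^{\otimes r}\Theta=\pm\int T_{r-1}\cdots T_1(1).\tag{4.1}$$

**4.2.** Let $h_j$ denote the complete symmetric polynomial of degree $j$. We will use the identity
$$\partial_{s-1}\cdots\partial_1(x_1^j)=h_{j-s+1}(x_1,\dots,x_s).\tag{4.2}$$

**Theorem 4.2.** *Let $\Phi$ be a composite, in any order, of $a$ multiplications by $x_1$ or $x_d$ and $a$ operators $\partial_c$ with $c\ge1$. Put $N=\Phi(1)\in\mathbf Z$. The data of section 3 can be chosen so that*
$$r\le3a+2+2(d-1)^2+\tfrac12(d-1)(d-2),\qquad|A|=a+(d-1)^2,$$
*and so that, for every field $k$, the space $e(\mathbf j)L_k$ has dimension $1$ if $N\ne0$ in $k$, and dimension $0$ otherwise. If $N\ne0$, every prime dividing $N$ is exceptional for $\nu$.*

*Proof.* Put $\Omega_s=\partial_{s-1}\cdots\partial_1\circ x_1^{d-1}$. By (4.2), this operator multiplies any polynomial not involving $x_1,\dots,x_s$ by $h_{d-s}(x_1,\dots,x_s)$. In $C_d$ the latter equals $\pm x_{s+1}\cdots x_d$. So $\Omega=\Omega_1\Omega_2\cdots\Omega_{d-1}$ sends $1$ to $\pm\omega$. It consists of $(d-1)^2$ multiplications and $(d-1)(d-2)/2$ Demazure operators.

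Now write $\Omega\Phi=T_{r-1}\cdots T_1$, with $T_1=\mathrm{id}$. We use one index for each Demazure operator. We use one index of the appropriate parity for each multiplication, preceded if necessary by an index with $T_v=\mathrm{id}$. This gives the stated bound on $r$ and the value of $|A|$.

The element $\Theta$ is homogeneous, of degree
$$(r-1)\frac{d(d-1)}2-|\{v:c_v\ne0\}|+|A|=r\,\frac{d(d-1)}2,$$
which is the top degree of $\mathcal C$. By (4.1), we have $\Theta=\pm N\,\omega\otimes\dots\otimes\omega$. Proposition 3.3 now gives the dimension of $e(\mathbf j)L_k$.

If $\ell$ divides $N\ne0$, then $L_{\mathbf F_\ell}$ and $L_{\mathbf Q}$ have different characters. By Lemma 3.2, the reduction of $L_{\mathbf Q}$ is reducible. ∎

**4.3.** It remains to produce every integer. Put $\sigma_i=x_1+\dots+x_i$, so that $\sigma_0=\sigma_d=0$ in $C_d$. For $1\le s<d$, put
$$U_s=\partial_s\cdots\partial_1\circ x_1^s,\qquad U_s'=\partial_{d-s}\cdots\partial_{d-1}\circ(-x_d)^s.$$

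**Lemma 4.3.** *For $1\le i\le s$ we have*
$$U_s\sigma_i=\sigma_{i-1}+\sigma_{s+1},\qquad U'_s\sigma_{d-i}=\sigma_{d-i+1}+\sigma_{d-s-1}.$$
*For $i>s$, the operator $U_s$ fixes $\sigma_i$, and $U_s'$ fixes $\sigma_{d-i}$.*

*Proof.* Let $f$ be a linear form, and apply $\partial_1,\dots,\partial_s$ in turn to $f\,x_1^s$, using the Leibniz rule and (4.2). Suppose that $\partial_c$ differentiates the linear factor, with $c<s$. The resulting term involves only $x_1,\dots,x_c$, so it is killed by $\partial_{c+1}$. Writing $\gamma$ for the cycle $s_{s-1}\cdots s_1$, we are left with
$$U_sf=s_s\gamma f+(\partial_s\gamma f)\,\sigma_s.$$
For $i\le s$ we have $\gamma\sigma_i=\sigma_{i-1}+x_s$, which gives the first formula. For $i>s$, the element $\sigma_i$ is invariant under $s_1,\dots,s_s$.

The automorphism $x_i\mapsto-x_{d+1-i}$ exchanges $\sigma_i$ with $\sigma_{d-i}$ and $\partial_i$ with $\partial_{d-i}$. It gives the assertions on $U'_s$. ∎

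**Theorem 4.4.** *For every integer $N\ge1$, the conclusion of Theorem 4.2 holds for some $\nu$ of multiplicity at most $6$ and height at most $208\log_2(N+1)+232$.*

*Proof.* Take $d=5$ and put $f_t=t\sigma_2+\sigma_4$. By Lemma 4.3,
$$f_t\xrightarrow{U_2}t\sigma_1+t\sigma_3+\sigma_4\xrightarrow{U_2}2t\sigma_3+\sigma_4\xrightarrow{U_4}2t\sigma_2+\sigma_3\xrightarrow{U_2'}f_{2t+1},$$
$$f_t\xrightarrow{U_1'}t\sigma_2+\sigma_3\xrightarrow{U_2'}f_{t+1}.$$
The first composite doubles $t+1$ and uses $10$ multiplications. The second increases $t+1$ by one and uses $3$.

We have $f_0=-x_5$ and $\partial_2f_N=N$. Following the binary expansion of $N+1$, we obtain $\Phi$ with $\Phi(1)=\pm N$ and $a\le13\log_2(N+1)+1$. Theorem 4.2 gives $r\le3a+40$. The height of $\nu$ is $5r+a+16\le16a+216$, as required. ∎

Taking $N=\ell$ proves the first assertion of part (i) of the main theorem. By [W1, Theorem 3.7], it also gives $\ell$-torsion in the stalks or costalks of the integral intersection cohomology of a type A quiver locus, all of whose vector spaces have dimension at most $6$.

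**Example 4.5.** For $d=4$, the operator $U_2'U_1$ sends $s\sigma_1+t\sigma_3$ to $(s+t)\sigma_1+s\sigma_3$. This is a Fibonacci recursion, as in [W2, §6]. Start from $x_1=\sigma_1$, apply the operator $16$ times, and then apply $\partial_1$. We obtain the prime $N=1597$, with $a=49$. So $r\le170$, and $1597\in E_5(738)$.

**Remark 4.6.** For $d=4$, the operators $U_2U_1$ and $U_2'U_1'$ act on the span of $\sigma_1,\sigma_3$ by the two standard unipotent matrices $g,g'$. By Selberg's theorem, the corresponding Cayley graphs of $\mathrm{SL}_2(\mathbf F_\ell)$ are expanders [Lub, §4.4].

For any subset $X$ we have $|Xg^{-1}\setminus X|=|Xg\setminus X|$, and likewise for $g'$. So products of $O(\log\ell)$ matrices $g,g'$, without inverses, fill more than half of the group. Products of twice that length then fill all of it.

Some such product sends $\sigma_1+\sigma_3=U_2U_1x_1$ to a vector whose first coordinate is a positive multiple of $\ell$. Thus every prime $\ell$ is exceptional in multiplicity at most $5$ and height $O(\log\ell)$.

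## 5. Counting exceptional primes

**Proposition 5.1.** *Let $\nu$ have height $n$, and put $\Pi=\prod_vd_v!$. The number of primes exceptional for $\nu$ is $O(n^3\,16^n\,\Pi^2)$, with an absolute implied constant.*

*Proof.* Call two words equivalent if they have the same subword on each pair $\{v,v+1\}$. There are at most $\prod_v2^{d_v+d_{v+1}}=4^n$ classes. Equivalent words differ by exchanges of distinct non-adjacent letters, so their weight spaces in any module are isomorphic.

Let $e$ be the sum of the $e(\mathbf i)$ over a set of representatives. For every simple module $S$, the $eR(\nu)e$-module $eS$ is nonzero and absolutely simple, and it determines $S$.

**Lemma 5.2.** *Every simple $R_{\mathbf Q}(\nu)$-module is a composition factor of $P\otimes\mathbf Q$.*

*Proof.* A simple module has a nonzero vector, in some weight space, which is killed by all the $x_t$. It is therefore a quotient of a module induced from $n$ one-dimensional modules. By (1.2), every word has multiplicity $\Pi$ in this induced module, as it does in $P$. Now apply (R3). ∎

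By (R1), the image of $eR(\nu)e$ in $\operatorname{End}(eP)$ is spanned by a set $\mathcal B$ of at most $\beta=16^n\Pi^2$ operators $\psi_wx^be(\mathbf i)$. Here $x^b$ runs over a monomial basis of $\bigotimes_vC_{d_v}$. Consider the integer matrix
$$\Gamma=\bigl(\operatorname{tr}(BB'\mid eP)\bigr)_{B,B'\in\mathcal B}.$$

In characteristic zero, the radical of the trace form of a faithful module is the Jacobson radical. By Lemma 5.2, the rank of $\Gamma$ is therefore $\sum_S(\dim eS)^2$, where $S$ runs over the simple $R_{\mathbf Q}(\nu)$-modules.

Modulo $\ell$, the trace depends only on the semisimplification. So the rank is at most $\sum_{S'}(\dim eS')^2$, where $S'$ runs over the simple $R_{\mathbf F_\ell}(\nu)$-modules. Each $S'$ occurs in the reduction of some $S$. Hence the second sum is strictly smaller than the first if some reduction is reducible. Every exceptional prime thus divides a fixed nonzero minor of $\Gamma$ of maximal size.

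To estimate this minor, use the basis of $P$ given by Schubert polynomials. A Demazure operator sends a basis vector to a basis vector or to zero. By Monk's formula [Mac], a variable sends it to a signed sum of at most $n$ basis vectors. So, by (R2), the absolute values in each column of the matrix of a generator add up to at most $2n$.

Each product $BB'$ involves at most $2n^2$ generators $x_t,\psi_t$, and $eP$ has rank at most $4^n\Pi$. The entries of $\Gamma$ are therefore bounded by $\tau=4^n\Pi(2n)^{2n^2}$. Our minor is at most $(\beta\tau)^\beta$ in absolute value, so it has at most $\beta\log_2(\beta\tau)=O(n^3\beta)$ prime factors. ∎

The algebra $R(\nu)$ depends only on the sequence of nonzero entries of $\nu$, and on which consecutive ones lie at adjacent vertices. This leaves at most $3^{n-1}$ cases in height $n$. If the multiplicity is at most $d$, then $\Pi\le d^n$. Summing over the heights up to $n$, we get
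$$|E_d(n)|=O\bigl(n^4(48d^2)^n\bigr)=O\bigl((50d^2)^n\bigr).$$
This completes the proof of part (i).

It follows that, for fixed $d$ and a small enough $\varepsilon>0$, only $O(X^{1/2})$ primes lie in $E_d(\lfloor\varepsilon\log X\rfloor)$. So the height in Theorem 4.4 has the least possible order for almost all primes.

## Further notation

From now on, $G$ is one of the groups in part (ii) of the main theorem. Let $q$ be the cardinality of the residue field of $D$ if $G=\mathrm{GL}_m(D)$, and of $F$ otherwise. Let $\ell$ be a prime not dividing $q$, and let $o$ be the order of $q$ modulo $\ell$.

If $\ell$ is banal then $o>m$, by the formulas for the orders of finite classical groups. For $\mathrm{GL}_m(D)$ the converse also holds. We assume throughout that $o>1$.

Put $k=\overline{\mathbf F}_\ell$ and $K=\overline{\mathbf Q}_\ell$. An irreducible smooth $k$-representation of $G$ *lifts* if it is isomorphic to $\Lambda\otimes k$, for a $G$-stable $\overline{\mathbf Z}_\ell$-lattice $\Lambda$ in an admissible $K$-representation.

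## 6. Representations which do not lift

**6.1.** Let $I$ be an Iwahori subgroup of $G$, and let $\mathcal H$ be its Hecke algebra. The pro-order of $I$ is prime to $\ell$. So the functor of $I$-invariants is exact and commutes with reduction of lattices. Over $k$ or $K$, it gives a bijection between irreducible Iwahori-spherical representations and simple $\mathcal H$-modules [Vi, Chapter I].

We fix a square root of $q$ in $\overline{\mathbf Z}_\ell$ and use the Bernstein presentation [Lus, §3]. The algebra $\mathcal H$ contains a Laurent polynomial ring in $X_1,\dots,X_m$. It is free over this ring, with a basis $(\mathsf T_w)$ indexed by the Weyl group $W$. Here $W$ is a group of signed permutations containing $\mathfrak S_m$. A *weight* of a finite-dimensional module is a system of joint eigenvalues of the $X_a$, counted with its generalized multiplicity.

For $n\le m$, the elements $X_1^{\pm1},\dots,X_n^{\pm1}$ and the $\mathsf T_w$ with $w\in\mathfrak S_n$ generate the affine Hecke algebra $\mathcal H_n$ of $\mathrm{GL}_n$, with parameter $q$. The weights of a simple $\mathcal H_n$-module are orderings of a single multiset $Y$ of $n$ nonzero scalars.

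Form a quiver on the distinct members of $Y$, with an arrow from $y$ to $qy$. Suppose that it is a disjoint union of oriented paths. Place these paths in $\mathbf Z$ as intervals at mutual distance at least $2$, so that the multiplicities of $Y$ define a dimension vector $\nu$. We use the following theorem of Rouquier [Ro, §3.2] and Brundan–Kleshchev [BK].

- **(H)** Over $k$ or $K$, the category of finite-dimensional $\mathcal H_n$-modules whose weights are orderings of $Y$ is equivalent to the category of $R(\nu)$-modules. The generalized weight spaces correspond to the spaces $e(\mathbf i)M$, and have the same dimensions.

**6.2.** Let $\nu$ have height $n$ and support $\{1,\dots,r\}$, with $r<o$. Fix $z\in k^\times$, and identify a word $\mathbf i$ of $\nu$ with the weight $(zq^{i_1},\dots,zq^{i_n})$.

**Lemma 6.1.** *Let $M$ be a finite-dimensional $\mathcal H_n$-module over $K$, all of whose weights are integral and reduce to words of $\nu$. Then the formal sum of these reductions is the character of an $R_K(\nu)$-module.*

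*Proof.* We may assume that $M$ is simple, with multiset $Y$. Since $r<o$, reduction maps each connected component of the quiver of $Y$ isomorphically onto an interval of $\{1,\dots,r\}$. The components thus give a decomposition $\nu=\nu_1+\dots+\nu_s$.

By (H) and Corollary 2.3, the character of $M$ is the shuffle product of the characters of simple modules, one for each component. View these as modules $S_t$ over $R_K(\nu_t)$. By (1.2), the reduced character of $M$ is that of the $R_K(\nu)$-module $\operatorname{Ind}(S_1\otimes\dots\otimes S_s)$. ∎

**Theorem 6.2.** *Suppose that $\ell$ is exceptional for $\nu$, and that $n\le m$. Then $G$ has an irreducible Iwahori-spherical $k$-representation $\pi$ which does not lift. If $G=\mathrm{GL}_m(D)$, we can arrange that the largest multiplicity in the cuspidal support of $\pi$ is the multiplicity of $\nu$.*

*Proof.* Choose $z$ and $z_{n+1},\dots,z_m$ in $k^\times$ such that these elements and their inverses lie in pairwise distinct cosets of the finite group $q^{\mathbf Z}$. Let $\mathcal W$ be the set of weights
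$$(zq^{i_1},\dots,zq^{i_n},z_{n+1},\dots,z_m),\qquad\mathbf i\text{ a word of }\nu.$$
Let $\mathcal H'$ be the subalgebra generated by $\mathcal H_n$ and all the $X_a^{\pm1}$. For an $\mathcal H$-module $M$, let $M_{\mathcal W}$ be the sum of the generalized weight spaces with weights in $\mathcal W$. Since $\mathcal W$ is stable under $\mathfrak S_n$, this is an $\mathcal H'$-module, and it is exact in $M$.

By Lemma 1.1, there is a simple $R_k(\nu)$-module $S$ whose character does not occur in characteristic zero. Use (H) to view $S$ as an $\mathcal H'$-module, with $X_a$ acting by $z_a$ for $a>n$.

The weights of $\mathcal H\otimes_{\mathcal H'}S$ are the $w\chi$, where $\chi$ is a weight of $S$ and $w$ runs over representatives of $W/\mathfrak S_n$. By the choice of cosets, $w\chi\in\mathcal W$ forces $w\in\mathfrak S_n$. So $(\mathcal H\otimes_{\mathcal H'}S)_{\mathcal W}=S$. Hence some composition factor $M$ of this induced module has $M_{\mathcal W}\simeq S$.

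Let $\pi$ be the irreducible representation with $\pi^I=M$. For $\mathrm{GL}_m(D)$, its cuspidal support is given by the entries of a weight, so it has the stated multiplicities.

Suppose that $\pi\simeq\Lambda\otimes k$. The $X_a$ are commuting automorphisms of the lattice $\Lambda^I$, so they can be put in triangular form over $\overline{\mathbf Z}_\ell$. Thus the weights of $\Lambda^I\otimes K$ are integral and reduce to those of $M$, with multiplicities.

The sum of the generalized weight spaces whose weights reduce into $\mathcal W$ is an $\mathcal H_n$-module. Its character reduces to that of $S$. By Lemma 6.1, this contradicts the choice of $S$. ∎

Now let $\ell$ be banal, with $\ell\in E_d(m)$. By Corollary 2.3, it is exceptional for some $\nu$ of multiplicity at most $d$ and height $n\le m$ whose support is an interval. The length $r$ of this interval satisfies $r\le n\le m<o$. So Theorem 6.2 applies. This proves part (ii) of the main theorem and one implication of part (iii). Example 4.5 gives the numerical examples of the introduction.

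## 7. A criterion for lifting

In this last section $G=\mathrm{GL}_m(D)$ and $\ell$ is banal, so that $\mathcal H=\mathcal H_m$.

**Proposition 7.1.** *Suppose that $\ell\notin E_d(m)$. Let $\pi$ be an irreducible Iwahori-spherical $k$-representation, in whose cuspidal support no character occurs more than $d$ times. Then $\pi$ lifts.*

*Proof.* Let $Y$ be the multiset of $\pi^I$. It has $m<o$ elements, so its quiver is a disjoint union of paths. It gives a dimension vector $\nu$ of height $m$ and multiplicity at most $d$.

Lift the first vertex of each path to $\overline{\mathbf Z}_\ell^\times$, and lift the other vertices by multiplying by powers of $q$. The lifted multiset has the same quiver. Since $\ell$ is not exceptional for $\nu$, (H) gives a simple $\mathcal H$-module over $K$ whose character reduces to that of $\pi^I$.

The corresponding irreducible representation $\tilde\pi$ embeds in the principal series of an unramified character with values in $\overline{\mathbf Z}_\ell^\times$. The functions in $\tilde\pi$ with integral values form a stable lattice $\Lambda$. Its reduction $\Lambda\otimes k$ embeds in an unramified principal series over $k$. The module $(\Lambda\otimes k)^I$ has the same character as $\pi^I$, so it is isomorphic to $\pi^I$, by (H) and (R3).

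**Lemma 7.2.** *Every irreducible subquotient $\tau$ of an unramified principal series over $k$ is Iwahori-spherical.*

*Proof.* Let $J^1$ be the pro-$p$ radical of $\mathrm{GL}_m(\mathcal O_D)$. Sécherre and Stevens attach to each block an exact functor with values in the representations of a finite reductive group, and show that it kills no irreducible object of the block [SS, §10.1]. For the block of the unramified principal series, this is the functor of $J^1$-invariants. So $\tau^{J^1}\ne0$.

By the Iwasawa decomposition, the $J^1$-invariants of the principal series form the permutation representation of $\mathrm{GL}_m(\mathbf F_q)$ on complete flags. This representation is semisimple, since $\ell$ is banal. Hence $\tau^{J^1}$ is a nonzero quotient of it, and contains a nonzero vector fixed by a Borel subgroup. ∎

By the lemma and the exactness of $I$-invariants, $\Lambda\otimes k$ is irreducible. It is therefore isomorphic to $\pi$. ∎

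This completes the proof of the main theorem. We end with the resulting count.

**Corollary 7.3.** *Fix $F$, $D$ and $d\ge6$. Let $b(m)$ be the number of banal primes for $\mathrm{GL}_m(D)$ at which some irreducible Iwahori-spherical representation, with no character repeated more than $d$ times in its cuspidal support, fails to lift. There are constants $c_1,c_2>0$ such that*
$$2^{c_1m}\le b(m)\le2^{c_2m}$$
*for all large $m$.*

*Proof.* By part (iii) of the main theorem, $b(m)$ is the number of banal primes in $E_d(m)$. The non-banal primes divide $|\mathrm{GL}_m(\mathbf F_q)|\le q^{m^2}$, so there are $O(m^2)$ of them. The result follows from part (i) and Chebyshev's estimate for the number of primes. ∎
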